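\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\title[Improvement of flatness at the optimal scale]{Improvement of flatness at the optimal scale for nonlocal phase transitions with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $Lu=\eps^{-s}f(u)$, where $f$ comes from a double-well potential and $L$ has an even, measurable kernel comparable to $|y|^{-n-s}$, with $s\in(0,1)$. We prove that the flatness $a$ of the transition region of any solution improves geometrically as long as $\eps\le ca$. This condition is optimal. The result was previously known under the condition $\eps\le a^{p_0}$, with $p_0>2$, for a class of regular homogeneous kernels.

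We also prove density estimates for arbitrary solutions, and deduce a theorem of Allard type. If a solution is close in $L^1$ to a flat interface, then its transition region lies within $C\eps$ of a $C^{1,\alpha}$ graph. For Lipschitz kernels, the level sets themselves have H\"older continuous normals, uniformly in $\eps$. Entire solutions with one flat blow-down are $1$D.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ginzburg--Landau energies with general kernels}
Let $n\ge2$ and $s\in(0,1)$. We consider critical points of the energy
\[
\frac14\iint |u(x)-u(y)|^2K(x-y)\,dx\,dy+\eps^{-s}\int W(u)\,dx ,
\]
where $K$ is comparable to $|y|^{-n-s}$ and $W$ is a double-well potential. With $f=-W'$, they solve
\begin{equation}\label{EQ}
Lu=\eps^{-s}f(u),\qquad Lu(x):=\int_{\R^n}\big(u(x)-u(x+y)\big)K(y)\,dy .
\end{equation}
A \emph{solution} in an open set is a measurable function $u:\R^n\to[-1,1]$ satisfying \eqref{EQ} there in the sense of distributions. No minimality, stability or energy bound is assumed.

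\subsection{Flat interfaces and the De Giorgi conjecture}
Savin's theorem \cite{Sav} on the De Giorgi conjecture rests on an improvement of flatness for minimizers of the classical Allen--Cahn energy. If the interface is trapped in a cylinder of flatness $a$, and $\eps\le ca$, then it is flatter in a smaller cylinder. Savin extended this to fractional Laplacians of order $s\in(1,2)$ in \cite{Sav2}. In the classical case, K.~Wang \cite{Wang} proved a version of Allard's theorem, with $C^{1,\alpha}$ bounds on the level sets that do not depend on $\eps$.

For $s\in(0,1)$ the limit interfaces are the nonlocal minimal surfaces of Caffarelli, Roquejoffre and Savin \cite{CRS}. In this range, Dipierro, Serra and Valdinoci \cite[Theorem 1.1]{DSV} proved an improvement of flatness for all solutions, under two restrictions:
\begin{itemize}
\item $\eps\le a^{p_0}$ for a large exponent $p_0$, so that the geometric improvement stops at a mesoscopic scale;
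\item the kernel is homogeneous and satisfies a regularity and convexity condition, the model being $\|y\|^{-n-s}$ for a $C^{1,1}$ norm.
\end{itemize}
They suggested that the statement is probably false under the condition $\eps\le ca$, because layers approach $\pm1$ only at the rate $|x|^{-s}$. Their theorem is the flatness input in the classification of stable solutions by Cabr\'e, Cinti and Serra \cite{CCS}.

For the isotropic kernel, Millot, Sire and Wang \cite{MSW} proved that solutions with bounded energy converge to stationary nonlocal minimal surfaces. Very recently, K.~Wang and Y.~Wang \cite{WW} proved an improvement of flatness for these sharp interfaces. Both works use the extension and the monotonicity formula, which are not available for general kernels.

Here we remove both restrictions in the theorem of \cite{DSV}.

\subsection{Assumptions on $L$ and $f$}
The kernel is a Borel function such that
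\begin{equation}\tag{H1}\label{H1}
K(y)=K(-y),\qquad \lambda|y|^{-n-s}\le K(y)\le\Lambda|y|^{-n-s},
\end{equation}
with $0<\lambda\le\Lambda$. The potential belongs to $C^2([-1,1])$ and, for some $\kappa\in(0,1)$ and $c_\kappa>0$,
\begin{equation}\tag{H2}\label{H2}
W(\pm1)=W'(\pm1)=0,\qquad W>0\ \text{ in }(-1,1),\qquad f'(t)\le-c_\kappa\ \text{ for }1-\kappa\le|t|\le1 .
\end{equation}
In \cite{DSV} the double-well condition is expressed through the existence of a layer solution; see \cite{CS} for the equivalence. These two hypotheses are in force throughout. Some additional conclusions require
\begin{equation}\tag{H3}\label{H3}
|\nabla K(y)|\le\Lambda|y|^{-n-s-1},
\end{equation}
which holds for $\|y\|^{-n-s}$, whatever the norm. Constants depending only on $n,s,\lambda,\Lambda,W,\kappa$ are called \emph{universal}.

\subsection{Improvement of flatness at the optimal scale}
We say that $u$ \emph{has width $b$ in a set $B$}, in the direction $\omega\in S^{n-1}$, if
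\[
\{\omega\cdot x\le-b\}\subset\{u\le-1+\kappa\}\subset\{u\le1-\kappa\}\subset\{\omega\cdot x\le b\}\quad\text{in }B .
\]
Given $\alpha>0$ and $a\in(0,1)$, let $j_a:=\lfloor\log a/\log(2^{-\alpha})\rfloor$.

\begin{theorem}\label{T1}
There is a universal $\alpha_0\in(0,s/2]$ with the following property. Let $\alpha\in(0,\alpha_0)$ or, if \eqref{H3} holds, let $\alpha\in(0,s)$. Then there are $a_0,c_0>0$, depending only on $\alpha$ and on universal constants, such that the following holds.

Let $a\in(0,a_0]$ and
\[
0<\eps\le c_0\,a .
\]
Let $u$ be a solution of \eqref{EQ} in $B_{2^{j_a}}$ with $|u(0)|\le1-\kappa$. Assume that, for $0\le j\le j_a$, it has width $a2^{j(1+\alpha)}$ in $B_{2^j}$ in some direction $\omega_j$.

Then $u$ has width $a2^{-1-\alpha}$ in $B_{1/2}$ in some direction.
\end{theorem}

The condition on $\eps$ is optimal up to the value of $c_0$. Indeed, let $\phi$ be the odd increasing layer for the fractional Laplacian and $f(u)=u-u^3$, and let $\phi(l)=1-\kappa$. For $a=l\eps$, the function $\phi(x_n/\eps)$ satisfies all the other hypotheses, but not the conclusion.

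\subsection{Uniform regularity and $1$D symmetry}
The flatness hypothesis can be weakened to closeness in $L^1$ at a single scale. This uses a density estimate for arbitrary solutions, Proposition \ref{density}. Density estimates were known for minimizers \cite{SV} and, for the fractional Laplacian, for stable solutions \cite{CCS}; see also the related results for solutions of bounded energy in \cite{MSW}. For sharp interfaces and general kernels they are due to Kwa\'snicki and Thompson \cite{KT}.

\begin{theorem}\label{T2}
Let $\alpha$ be as in Theorem \ref{T1}. There are $\delta_0,\alpha_1,C>0$, depending only on $\alpha$ and on universal constants, such that the following holds. Let $u$ be a solution of \eqref{EQ} in $B_1$ with
\[
\eps\le\delta_0,\qquad\int_{B_1}|u-\sign(x_n)|\,dx\le\delta_0 ,
\]
and let $\mathcal C:=B'_{1/2}\times(-1/2,1/2)$.

{\rm(i)} There is a function $\gamma$ with $\|\gamma\|_{C^{1,\alpha}(B'_{1/2})}\le C$ such that
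\[
\{x_n\le\gamma(x')-C\eps\}\subset\{u<-1+\kappa\}\subset\{u\le1-\kappa\}\subset\{x_n\le\gamma(x')+C\eps\}\quad\text{in }\mathcal C .
\]

{\rm(ii)} If \eqref{H3} holds, then for each $|\theta|\le1-\kappa$ the set $\{u=\theta\}\cap\mathcal C$ is the graph of a function $\gamma_\theta$ with $\|\gamma_\theta\|_{C^{1,\alpha_1}(B'_{1/2})}\le C$.
\end{theorem}

\begin{theorem}\label{T3}
There is a universal $\delta_0>0$ such that the following holds. Let $u$ be a solution of $Lu=f(u)$ in $\R^n$ with
\[
\liminf_{R\to\infty}\ \inf_{\omega\in S^{n-1}}R^{-n}\int_{B_R}|u-\sign(\omega\cdot x)|\,dx<\delta_0 .
\]
Then $u(x)=\phi(\omega\cdot x)$ for some $\omega\in S^{n-1}$ and some increasing $\phi$ with $\phi(\pm\infty)=\pm1$.
\end{theorem}

The corresponding result \cite[Theorem 1.2]{DSV} requires uniform flatness at all large scales, for the kernels described above. We do not determine the best exponents $\alpha_0$ and $\alpha_1$. Nor do we obtain new dimensions in the fractional De Giorgi conjecture, where the remaining obstacle is the classification of cones.

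\subsection{Overview of the proofs and organization of the paper}
The restrictions in \cite{DSV} come from barriers obtained by bending the one-dimensional layer. We use no such barriers. Instead we compare $u$ with its own translates, so that the slow tails cancel.

Section \ref{S2} contains linear estimates, and Section \ref{S3} the density estimate. The main step is in Section \ref{S4}. Given two solutions, we replace each level set by a Lipschitz envelope and regard the level $\theta$ as an independent variable. The vertical distance between corresponding envelopes is then a subsolution of a \emph{symmetric} nonlocal equation of order $1+s$ in the variables $(x',\theta)$. The inequality has an extra term of favorable sign, which measures how far the solutions are from their envelopes. De Giorgi's method applies to it with no regularity of $K$, and yields an improvement of oscillation.

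In Section \ref{S5} we deduce that vertical rescalings of the interfaces converge to a hyperplane. Theorem \ref{T1} follows in Section \ref{S6}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S7}, with a quantitative form of the sliding method \cite{BN}.

Several ingredients have precedents. The compactness scheme is that of \cite{Sav,CRS,DSV}. Taking the level as a variable is an idea used by Alberti and Bellettini \cite{AB} for one-dimensional profiles. Envelopes over families of translations go back to Caffarelli \cite{Caf}. Translates and the linearized equation were used for nonlocal minimal graphs in \cite{FV,CC}. The nonlocal De Giorgi method is from \cite{CCV,Coz}, and the treatment of rough kernels through a Liouville theorem follows Serra \cite{Ser}. The reduction of the density estimate to points touched by a ball is in the spirit of \cite{KT}.

\subsection*{Notation}
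We write $x=(x',x_n)$, and $B'_r$ denotes a ball of $\R^{n-1}$. We set
\[
\Gamma:=\{p:\ p_n\ge|p'|\},\qquad\zeta(x):=(1+|x|)^{-n-s},\qquad\zeta(x'):=\zeta(x',0),\qquad\delta_qw:=w(\cdot+q)-w .
\]
The letters $c,C$ denote positive constants, universal unless otherwise stated.

\section{Decay and comparison estimates}\label{S2}

We quote two results from \cite[Section 2.4]{FR}, both valid for distributional solutions. The first is the interior estimate
\begin{equation}\label{holder}
\|w\|_{C^{s/2}(B_1)}\le C\big(\|w\|_{L^\infty(\R^n)}+\|Lw\|_{L^\infty(B_2)}\big).
\end{equation}
The second is a Liouville theorem. Let $\bar L$ be an operator in $\R^{n-1}$ with an even kernel comparable to $|z'|^{-(n-1)-(1+s)}$. If $\bar Lw=0$ in $\R^{n-1}$ and $|w|\le C(1+|x'|)^{1+\alpha}$ with $\alpha<s$, then $w$ is affine.

Since $s<1$, the operator $L$ acts pointwise on bounded Lipschitz functions. For $h>0$, an \emph{$h$-solution} in $\Omega$ is a Lipschitz function $u:\R^n\to[-1,1]$ with $|Lu-\eps^{-s}f(u)|\le h$ in $\Omega$. Solutions are continuous by \eqref{holder}. Hence their mollifications are $h$-solutions in any compact subset of the domain, with $h$ as small as we wish.

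Our hypotheses are invariant under rotations and under $u\mapsto-u$. If $u$ is an $h$-solution, then $u(r\,\cdot)$ is an $r^sh$-solution with parameter $\eps/r$ and kernel $r^{n+s}K(r\,\cdot)$.

\begin{lemma}\label{local}
Let $w$ be bounded and Lipschitz, and let $m>0$, $h\ge0$. If $Lw\le-mw+h$ in $B_r(x)\cap\{w>0\}$, then
\[
m\,w(x)\le Ch+C\int w_+(x+z)(r+|z|)^{-n-s}\,dz .
\]
\end{lemma}

\begin{proof}
We may take $x=0$, $r=1$ and $w(0)>0$. Let $y$ maximize $(1-|\cdot|)^{n+s}w$ in $B_1$, and let $\varrho=1-|y|$. For $\tau\le1/2$ and $|z|\le\tau\varrho$ we have $w(y+z)\le(1+C|z|/\varrho)w(y)$. Splitting the integral at $|z|=\tau\varrho$, we get
\[
Lw(y)\ge(c\tau^{-s}-C\tau^{1-s})\varrho^{-s}w(y)-C(\tau\varrho)^{-n-s}\int w_+\zeta .
\]
Fix $\tau$ so that the first term is nonnegative. Then $mw(0)\le m\varrho^{n+s}w(y)\le h+C\int w_+\zeta$.
\end{proof}

Taking $w=1+u$ and $m=c_\kappa\eps^{-s}$, we obtain the decay estimate. If $u$ is an $r^{-s}$-solution, or a solution, in $B_r(x)$, then
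\begin{equation}\label{decay}
u\le-1+\kappa\ \text{ in }B_r(x)\quad\Longrightarrow\quad u(x)\le-1+C(\eps/r)^s .
\end{equation}
The analogous statement holds at the well $+1$.

\begin{lemma}\label{compare}
Let $u,v$ be $h$-solutions in $B_R$, with $R\ge2$. Set $w=u-v$ and
\[
S=\{u>v\}\cap\{u>-1+\kappa\}\cap\{v<1-\kappa\}.
\]
{\rm(i)} If $B_r(x)\subset B_R\setminus S$, then $w(x)\le C\eps^s\big(h+\int w_+(x+z)(r+|z|)^{-n-s}dz\big)$.

\noindent{\rm(ii)} If $\eps$ is universally small, then $\int w_+\zeta\le C\big(\int_S\zeta+R^{-s}+h\big)$.
\end{lemma}

\begin{proof}
At a point of $\{w>0\}\setminus S$, the values of $u$ and $v$ both lie in $[-1,-1+\kappa]$ or both in $[1-\kappa,1]$. Thus, with $m=c_\kappa\eps^{-s}$,
\[
Lw\le-mw+Cm\chi_S+2h\quad\text{in }B_R\cap\{w>0\},
\]
and (i) follows from Lemma \ref{local}.

The same inequality holds for $w_+$ in all of $B_R$. Let $\tilde\zeta$ be $\zeta$ times a standard cutoff between $B_{R/2}$ and $B_R$. Then $|\nabla\tilde\zeta|\le C\zeta/(1+|x|)$, and splitting the integral at $|z|=(1+|x|)/2$ gives $|L\tilde\zeta|\le C\zeta$. Testing with $\tilde\zeta$, we find
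\[
m\int w_+\tilde\zeta\le C\int w_+\zeta+Cm\int_S\zeta+Ch .
\]
Since $\int w_+\zeta\le\int w_+\tilde\zeta+CR^{-s}$, part (ii) follows for $m$ large.
\end{proof}

We also need the usual weak Harnack inequality.

\begin{lemma}\label{weakH}
Let $w$ be bounded in $\R^n$, and continuous and nonnegative in $B_2$. If $Lw\ge-mw-h$ in $B_2$ in the sense of distributions, with $m,h\ge0$, then
\[
w(0)\ge c\int w_+\zeta-C\int w_-\zeta-Ch ,
\]
where the constants depend also on $m$.
\end{lemma}

\begin{proof}
By approximation we may assume that $w$ is Lipschitz, and that it is positive and satisfies the inequality in $B_1$. Let $\chi$ be smooth, positive in $B_{1/2}$ and zero elsewhere, with $\chi\le\chi(0)=1$. The minimum $t\le w(0)$ of $w/\chi$ in $B_{1/2}$ is attained at some $y$, and
\[
-mt-h\le Lw(y)=tL\chi(y)-\int(w-t\chi)(y+z)K(z)\,dz\le Ct-c\int w_+\zeta+C\int w_-\zeta.\qedhere
\]
\end{proof}

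\section{Density estimates for arbitrary solutions}\label{S3}

The next lemma says that a solution leaving one well at the vertex of a cone must reach the other well nearby. It is the only place where the positivity of $W$ is used.

\begin{lemma}\label{leave}
There are universal $\eps_0,c>0$ such that the following holds. Let $u$ be a $1$-solution in $B_1$ with $\eps\le\eps_0$. Assume that $u\le-1+\kappa$ in $(-\Gamma)\cap B_1$ and $u(0)=-1+\kappa$. Then
\[
\sup_{B_1}u>1-\kappa\qquad\text{and}\qquad\int_{B_1}(1+u)\ge c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a monotone envelope.} Let $l=1/100$. By \eqref{decay}, there is $t=C\eps^s$ such that
\begin{equation}\label{deep}
u(y)\le-1+t\quad\text{if } y\in B_{3/4}\text{ and }y_n+|y'|\le-l/2 .
\end{equation}
We take $\eps_0$ so small that $t\le\kappa/2$. Define the Lipschitz function
\[
U(x):=\max\Big\{-1+t,\ \max_{p\in P}u(x-p)\Big\},\qquad P:=\{2|p'|\le p_n\le1/2\}.
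\]
If $x\in B_{1/20}$ and $p\in P$, then $x-p\in B_{3/4}$. If also $p_n\ge1/4$, then \eqref{deep} applies to $x-p$. Hence $U(x+q)\ge U(x)$ whenever $x,x+q\in B_{1/20}$ and $q_n\ge2|q'|$. It follows that $|\nabla U|\le C\partial_nU$ a.e.\ in $B_{1/20}$, and so
\begin{equation}\label{BV}
\int_{B_{1/20}}|\nabla U|\le C .
\end{equation}
Moreover, for $x\in B_{1/20}$ with $|x'|\le l/2$,
\begin{equation}\label{ends}
U(x)=-1+t\ \text{ if }x_n\le-l,\qquad U(x)\ge u(0)=-1+\kappa\ \text{ if }x_n\ge l .
\end{equation}

Let $\tau\le1/40$, let $L_\tau$ be the operator with kernel $K\chi_{B_\tau}$, and let $m_\tau=\int_{\R^n\setminus B_\tau}K\ge c\tau^{-s}$. At a point $x\in B_{1/20}$ where $U>-1+t$ we have $U(x)=u(y)$, with $y=x-p$, and $U(x+\cdot)\ge u(y+\cdot)$. Hence
\[
L_\tau U(x)\le L_\tau u(y)=Lu(y)-m_\tau(1+u(y))+\int_{|z|\ge\tau}(1+u(y+z))K(z)\,dz .
\]
Therefore, at such points,
\begin{equation}\label{subU}
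L_\tau U+m_\tau(1+U)+\eps^{-s}W'(U)\le C+C\tau^{-n-s}\int_{B_1}(1+u).
\end{equation}

\emph{Step 2: an inner variation.} Fix $\varphi(x)=\varphi_1(x')\varphi_2(x_n)$, where $0\le\varphi_1\in C_c^\infty(B'_{l/2})$ has integral $1$ and $\varphi_2(x_n)=\min\{1,(2-|x_n|/l)_+\}$. Its support lies in $B_{1/40}$. We multiply \eqref{subU} by $\varphi\,\partial_nU\ge0$, which vanishes a.e.\ on $\{U=-1+t\}$, and integrate.

To bound the first term, let $\Phi(z)=-\int\delta_zU\,\partial_nU\,\varphi$ for $|z|<\tau$. A change of variables and an integration by parts give
\[
\Phi(z)+\Phi(-z)=-\frac12\int(\delta_zU)^2\partial_n\varphi+\int\delta_zU(x)\,\partial_nU(x+z)\,\delta_z\varphi(x)\,dx .
\]
By \eqref{BV}, this is at most $C|z|$ in absolute value. As $K$ is even and $s<1$, we get $|\int L_\tau U\,\partial_nU\,\varphi|\le C$.

For the other terms, \eqref{ends} gives $\int(1+U)\partial_nU\,\varphi\ge(\kappa^2-t^2)/2$ and
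\[
\int W'(U)\,\partial_nU\,\varphi=\int_{\{x_n>l\}}W(U)|\partial_n\varphi|-W(-1+t).
\]
Since $W(-1+t)\le C\eps^{2s}$ and $\int\varphi\,\partial_nU\le2$, we arrive at
\[
\eps^{-s}\int_{\{x_n>l\}}W(U)|\partial_n\varphi|+c\tau^{-s}\le C+C\tau^{-n-s}\int_{B_1}(1+u).
\]
A small universal $\tau$ gives the lower bound on $\int_{B_1}(1+u)$. The choice $\tau=1/40$ gives a point in the support of $\varphi$ with $x_n>l$ and $W(U)\le C\eps^s$. There $U\ge-1+\kappa$, so \eqref{H2} forces $U>1-\kappa$ if $\eps_0$ is small.
\end{proof}

\begin{proposition}\label{density}
There is a universal $c>0$ such that every solution in $B_1$ with $\eps\le c$ and $u(0)\ge-1+\kappa$ satisfies $\int_{B_1}(1+u)\ge c$.
\end{proposition}

\begin{proof}
Since \eqref{H2} also holds with $\kappa/2$, we may assume that $u(0)>-1+\kappa$. By approximation, we may then assume that $u$ is a $1$-solution in $B_{9/10}$. Let $\delta=\int_{B_1}(1+u)$. By the weak $(1,1)$ bound for the maximal function, there is $x\in B_{1/10}$ with
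\begin{equation}\label{maxf}
\int_{B_r(x)}(1+u)\le C\delta r^n\quad\text{for all }r\le1/2 .
\end{equation}
If $\delta$ is small, then $u(x)<-1+\kappa$. Let $y$ be a point of $\{u\ge-1+\kappa\}$ nearest to $x$, and let $\varrho=|x-y|\le1/10$.

If $\varrho\ge\eps/\eps_0$, we rotate so that $y-x=\varrho e_n$. Then $(y-\Gamma)\cap B_\varrho(y)\subset\overline{B_\varrho(x)}$, and Lemma \ref{leave} applies to $u(y+\varrho\,\cdot)$. It gives $\int_{B_{2\varrho}(x)}(1+u)\ge c\varrho^n$.

If $\varrho<\eps/\eps_0$, we use \eqref{holder} at scale $\eps$ to get $1+u\ge\kappa/2$ in $B_{c\eps}(y)\subset B_{2\eps/\eps_0}(x)$.

In both cases \eqref{maxf} yields $\delta\ge c$.
\end{proof}

\section{Improvement of oscillation for pairs of solutions}\label{S4}

\subsection{Flat sequences and their envelopes}
In this section and the next, we are given sequences $a=a_k\to0$ and $\eps=\eps_k=o(a)$, and kernels $K=K_k$ satisfying \eqref{H1}. We omit the index $k$, and all statements are meant for $k$ large.

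Fix $\bar\alpha\in(0,s)$. We call $u=u_k$ a \emph{flat sequence} with exponent $\bar\alpha$ if:
\begin{itemize}
\item[(F1)] $u$ is an $h$-solution in $B_R$, where $h+R^{-s}=o(a)$;
\item[(F2)] there are $\frac12$-Lipschitz functions $\Psi=\Psi_k$ and a constant $M$, independent of $k$, such that $0<\Psi(x')\le Ma(1+|x'|)^{1+\bar\alpha}$ and
\[
u\le-1+\kappa\ \text{ in }\{x_n\le-\Psi(x')\},\qquad u\ge1-\kappa\ \text{ in }\{x_n\ge\Psi(x')\}.
\]
\end{itemize}
This notion is preserved by fixed dilations, bounded horizontal translations and vertical translations of size $O(a)$. It is also preserved if $a$ is replaced by a comparable sequence. Terms $O(\cdot)$ and $o(\cdot)$ may depend on the sequence, and in particular on $M$. The constants $c,C$ of this section do not.

The transition region lies between the graphs of
\[
g_u^-(x'):=\inf_{\{u(y)>-1+\kappa\}}\big(y_n+|y'-x'|\big),\qquad g_u^+(x'):=\sup_{\{u(y)<1-\kappa\}}\big(y_n-|y'-x'|\big).
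\]
These functions are $1$-Lipschitz and satisfy $-\Psi\le g_u^-\le g_u^+\le\Psi$. We have $u\le-1+\kappa$ in $\{x_n\le g_u^-\}$ and $u\ge1-\kappa$ in $\{x_n\ge g_u^+\}$.

Let $u,v$ be two flat sequences, for the same $a,\eps,K$, and set
\[
\cD:=g_v^+-g_u^- .
\]
We need envelopes of all their level sets. Let $Q=\overline{B_5}$, $J=(-2,2)$ and $I=[-\frac{1-\kappa}2,\frac{1-\kappa}2]$. Let $\sigma=C_1\eps^sa$, with $C_1$ universal and fixed in Lemma \ref{linear}. For $\xi=(x',\theta)\in\R^{n-1}\times J$ define
\begin{align*}
g(\xi)&:=\min\big(\{y_n+|y'-x'|:\ y\in Q,\ u(y)\ge\theta\}\cup\{20\}\big),\\
G(\xi)&:=\max\big(\{y_n-|y'-x'|:\ y\in Q,\ v(y)+\sigma\le\theta\}\cup\{-20\}\big),\\
d(\xi)&:=\big(G(\xi)-g(\xi)\big)/a .
\end{align*}
Both $g$ and $G$ are bounded, $1$-Lipschitz in $x'$ and monotone in $\theta$.

\begin{lemma}\label{levels}
Let $|x'|\le4$.

{\rm(i)} If $\theta\in I$, then $g_u^-(x')\le g(\xi)\le g_u^-(x')+C\eps$ and $g_v^+(x')-C\eps\le G(\xi)\le g_v^+(x')$.

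{\rm(ii)} If $r\le1/10$ and $|\theta|\le1-C(\eps/r)^s$, then
\[
g_u^-(x')-2r\le g(\xi)\le g_u^+(x')+2r,\qquad g_v^-(x')-2r\le G(\xi)\le g_v^+(x')+2r .
\]
\end{lemma}

\begin{proof}
We treat $g$. The argument for $G$ is symmetric, since $\sigma=o(\eps^s)$.

The lower bound in (i) is clear. For the upper bound, let $y$ be a limit point of a minimizing sequence for $g_u^-(x')$. By (F2), $y=(x',0)+O(a)$. Moreover $u(y)=-1+\kappa$, and $y-\Gamma$ lies below the graph of $g_u^-$. Lemma \ref{leave}, at scale $\eps/\eps_0$, gives a point within $\eps/\eps_0$ of $y$ where $u>1-\kappa$. This point is a competitor for $g(\xi)$.

For (ii), the estimate \eqref{decay} shows that $u<\theta$ in $Q\cap\{y_n\le g_u^-(y')-2r\}$, and that $u>\theta$ at $(x',g_u^+(x')+2r)$. Since $g_u^-$ is $1$-Lipschitz, both bounds follow.
\end{proof}

\subsection{A linear inequality for the distance between level sets}
From now on we assume that
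\begin{equation}\label{hyp}
\cD\le a\ \text{ in }B'_8,\qquad\int_{\R^{n-1}}(\cD-a)_+\,\zeta\,dx'\le a .
\end{equation}
Let $\bar K=\min\{K,N\}\chi_{B_3}$, where $N=N_k\ge\lambda a^{-n-s}$ is so large that
\begin{equation}\label{trunc}
(\operatorname{Lip}u+\operatorname{Lip}v)\int_{B_3}|z|(K-\bar K)\,dz\le a .
\end{equation}
Note that
\begin{equation}\label{Klow}
\bar K\ge\lambda r^{-n-s}\ \text{ a.e.\ in }B_r,\qquad\text{for }a\le r\le3 .
\end{equation}
For $\xi=(x',\theta)$ and $\tilde\xi=(\tilde x',\tilde\theta)$, we define
\[
\cK(\xi,\tilde\xi):=\int_0^1\bar K\Big(\tilde x'-x',\ (1-t)\big(g(\tilde\xi)-g(\xi)\big)+t\big(G(\tilde\xi)-G(\xi)\big)\Big)\,dt .
\]
This kernel is symmetric because $K$ is even. It is bounded, vanishes for $|x'-\tilde x'|\ge3$, and satisfies $0\le\cK\le\Lambda|x'-\tilde x'|^{-n-s}$. Integrals in $\xi$ or $\tilde\xi$ are over $\R^{n-1}\times J$ unless otherwise stated.

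Finally, let $T:\R\to I$ be the nearest point projection, and set
\[
\cM:=\frac1a\int_{B'_1\times(-1,1)}\big(T(v)-T(u)\big)\,dx .
\]

\begin{lemma}\label{linear}
Assume \eqref{hyp}, and let $C_1$ be a large universal constant. Then $d\le1$ everywhere, and $d\le0$ where $|\theta|>1$. At each $\xi\in B'_1\times J$ with $d(\xi)>0$ we have $|g(\xi)|,|G(\xi)|\le1/3$ and
\begin{equation}\label{lin}
\int\big(d(\xi)-d(\tilde\xi)\big)\cK(\xi,\tilde\xi)\,d\tilde\xi+c\,\Big(\cM+\int_{B'_1\times I}d\Big)_+\le C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: contact points.} Let $\xi=(x',\theta)$ be any point with $d(\xi)>0$. Then $-5\le g(\xi)<G(\xi)\le5$. So $g(\xi)$ and $G(\xi)$ are attained at points $y,\bar y\in Q$, with $u(y)\ge\theta\ge v(\bar y)+\sigma$. In particular $|\theta|\le1$. The vector $p=\bar y-y$ satisfies
\begin{equation}\label{pn}
p_n=a\,d(\xi)+|y'-x'|+|\bar y'-x'|\ge a\,d(\xi)+|p'| .
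\end{equation}
We apply Lemma \ref{compare} to $u$ and $v(\cdot+p)$, with $w=u-v(\cdot+p)$. Each point $z$ of the corresponding set $S$ satisfies
\begin{equation}\label{inS}
g_u^-(z')<z_n<g_v^+(z'+p')-p_n\le g_v^+(z')-a\,d(\xi).
\end{equation}
Hence $\int_S\zeta\le\int\cD_+\zeta\,dx'\le Ca$, and Lemma \ref{compare}(ii) gives
\begin{equation}\label{tail}
\int w_+\zeta\le Ca .
\end{equation}
If $S$ did not meet $B_{1/4}(y)$, Lemma \ref{compare}(i) would give $w(y)\le C\eps^sa$. We fix $C_1$ larger than this $C$. Since $w(y)\ge\sigma$, there is then a point $z\in S\cap B_{1/4}(y)$. For this point, \eqref{inS} and \eqref{hyp} give $d(\xi)<\cD(z')/a\le1$. By (F2) they also give $|z_n|+p_n=O(a)$.

Now let $|x'|<1$. By the above and \eqref{pn},
\[
|y'-x'|+|\bar y'-x'|=O(a),\qquad|y_n|,|\bar y_n|\le\tfrac14+O(a).
\]
This proves the bounds on $g(\xi)$ and $G(\xi)$. It also shows that $B_3(y),B_3(\bar y)\subset Q$. By extremality of $y$ and $\bar y$, we get $u(y)=\theta=v(\bar y)+\sigma$.

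\emph{Step 2: the equations at the contact points.} Subtracting the two equations,
\[
\int\big(v(\bar y+z)+\sigma-u(y+z)\big)K(z)\,dz=Lu(y)-Lv(\bar y)\le C\eps^{-s}\sigma+o(a)\le Ca .
\]
The region $|z|\ge3$ contributes at least $-Ca$, by \eqref{tail}. Using \eqref{trunc} and the layer cake formula, we obtain
\begin{equation}\label{cake}
\iint_{B_3\times J}F\,\bar K(z)\,dz\,d\tilde\theta\le Ca,\qquad F(z,\tilde\theta):=\chi_{\{v(\bar y+z)+\sigma>\tilde\theta\}}-\chi_{\{u(y+z)\ge\tilde\theta\}} .
\end{equation}
Write $\tilde\xi=(x'+z',\tilde\theta)$. If $u(y+z)\ge\tilde\theta$, then $y+z$ is a competitor for $g(\tilde\xi)$, so $g(\tilde\xi)\le g(\xi)+z_n$. Similarly, $v(\bar y+z)+\sigma\le\tilde\theta$ implies $G(\tilde\xi)\ge G(\xi)+z_n$. Therefore
\[
F\ge F_0:=\chi_{\{z_n>G(\tilde\xi)-G(\xi)\}}-\chi_{\{z_n\ge g(\tilde\xi)-g(\xi)\}} .
\]
Integrating first in $z_n$, we find
\begin{equation}\label{F0}
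\iint_{B_3\times J}F_0\,\bar K=a\int\big(d(\xi)-d(\tilde\xi)\big)\cK(\xi,\tilde\xi)\,d\tilde\xi .
\end{equation}

\emph{Step 3: the favorable term.} Let $Z=\{z:\ |x'+z'|<1,\ |z_n|<1\}\subset B_3$. By \eqref{Klow},
\begin{equation}\label{gain}
\iint_{B_3\times J}(F-F_0)\bar K\ge c\iint_{Z\times I}(F-F_0)\ge0 .
\end{equation}
In bounded sets, $T(u)$ and $T(v)$ equal $\frac12|I|\sign(x_n)$ outside a horizontal slab of thickness $O(a)$. The sets $y+Z$ and $\bar y+Z$ are translates of $B'_1\times(-1,1)$, by $O(a)$ horizontally and by $y_n$ and $\bar y_n$ vertically. Hence
\[
\iint_{Z\times I}F\ge\int_Z\big(T(v(\bar y+z))-T(u(y+z))\big)\,dz=a\cM+|B'_1\times I|\,p_n+O(a^2).
\]
For $(z,\tilde\theta)\in Z\times I$, the two thresholds in $F_0$ lie in $(-1,1)$, by Step 1 and Lemma \ref{levels}(i). So
\[
\iint_{Z\times I}F_0=a\int_{B'_1\times I}\big(d(\xi)-d(\tilde\xi)\big)\,d\tilde\xi .
\]
Since $p_n\ge a\,d(\xi)$, we conclude that
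\[
\iint_{Z\times I}(F-F_0)\ge a\Big(\cM+\int_{B'_1\times I}d\Big)-O(a^2).
\]
Together with \eqref{cake}, \eqref{F0} and \eqref{gain}, this proves \eqref{lin}.
\end{proof}

\begin{lemma}\label{energy}
Assume \eqref{hyp}. Given $B'_r(x_0')\subset B'_1$ and $l\in[0,1]$, set
\[
\psi(x')=l+\min\big\{1,(2|x'-x_0'|/r-1)_+\big\},\qquad\varphi=(d-\psi)_+,\qquad A=\{\varphi>0\}.
\]
Then $A\subset B'_r(x_0')\times J$, and
\[
\iint\big(\varphi(\xi)-\varphi(\tilde\xi)\big)^2\cK\,d\xi\,d\tilde\xi+\cM_+\int\varphi\,d\xi\le Cr^{-1-s}|A| .
\]
\end{lemma}

\begin{proof}
The inclusion follows from $d\le1$. We multiply \eqref{lin} by $\varphi(\xi)\in[0,1]$, integrate, and use the symmetry of $\cK$. With a tilde denoting evaluation at $\tilde\xi$,
\begin{align*}
(d-\tilde d)(\varphi-\tilde\varphi)&=(\varphi-\tilde\varphi)^2+\varphi(\tilde\psi-\tilde d)_++\tilde\varphi(\psi-d)_++(\psi-\tilde\psi)(\varphi-\tilde\varphi)\\
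&\ge\tfrac12(\varphi-\tilde\varphi)^2+\varphi(\tilde\psi-\tilde d)_++\tilde\varphi(\psi-d)_+-\tfrac12(\psi-\tilde\psi)^2(\chi_A+\tilde\chi_A).
\end{align*}
Since $s<1$,
\[
\int(\psi-\tilde\psi)^2\cK\,d\tilde\xi\le C\int_{\R^{n-1}}\min\{1,|z'|^2r^{-2}\}\,|z'|^{-n-s}dz'\le Cr^{-1-s}.
\]
We obtain
\[
\frac14\iint(\varphi-\tilde\varphi)^2\cK+\int\varphi\,\Big[\int(\tilde\psi-\tilde d)_+\cK\,d\tilde\xi+c\Big(\cM+\int_{B'_1\times I}d\Big)_+\Big]d\xi\le Cr^{-1-s}|A| .
\]
For $\xi\in A$ and $\tilde\xi\in B'_1\times I$ we have $\cK\ge c$, by \eqref{Klow} and Lemmas \ref{levels}(i) and \ref{linear}. As $(\psi-d)_++d\ge0$, the bracket is at least $c\cM$. It is also nonnegative, which finishes the proof.
\end{proof}

\subsection{The De Giorgi iteration}

\begin{proposition}\label{harnack}
There is a universal $C_*$ such that, if \eqref{hyp} holds and $\cM\ge C_*$, then $\cD\le\frac34a$ in $B'_{1/4}$ for $k$ large.
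\end{proposition}

\begin{proof}
\emph{Step 1.} Lemma \ref{energy}, with $r=1$ and $l=0$, gives
\[
\big|\{d>\tfrac14\}\cap(B'_{1/2}\times J)\big|\le C/C_* .
\]
Fix $x_0'\in B'_{1/4}$, and let $r_j=2^{-j-2}$ and $l_0=1/4$. For levels $l_j$ to be chosen, set
\[
m_j:=r_j^{1-n}\,\big|\{d>l_j\}\cap(B'_{r_j}(x_0')\times J)\big| .
\]
Given a small universal $\eta>0$, we can fix $C_*$ so that $m_0\le\eta$.

\emph{Step 2.} Let $\rho\ge a$, with $\rho=O(a)$, be a bound for $|g_u^\pm|$ and $|g_v^\pm|$ in $B'_4$. Define
\[
\nu_j=\frac\rho{r_j},\qquad\mu_j=\eta2^{-j}+\Big(\frac{\eps\,\nu_j}\rho\Big)^{s/2},\qquad\vartheta_j=C_2\,\mu_j^{\frac1{n-1}}+\nu_j^{1/2},\qquad l_{j+1}=l_j+\vartheta_j^{1/4},
\]
where $C_2^{n-1}|B'_1\times I|=2$. Let $j_*$ be the first index with $\nu_{j_*}>\eta$. Recall that $\eps/\rho\to0$. Summing geometric series, we see that $\sum_{j<j_*}\vartheta_j^{1/4}$ is as small as we wish if $\eta$ is small and $k$ is large. In particular $l_{j_*}\le1/2$.

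We claim that $m_j\le\mu_j$ for $j\le j_*$. Suppose that this holds for some $j<j_*$. Let $\varphi$ and $A$ be as in Lemma \ref{energy}, with $r=r_j$ and $l=l_j$. Put
\[
\varrho=\vartheta_jr_j\in[\rho,\tfrac1{10}],\qquad t=C(\eps/\varrho)^s ,
\]
with $C$ as in Lemma \ref{levels}(ii). Let $\xi=(x',\theta)\in A$ with $|\theta|\le1-t$. By Lemma \ref{levels} and \eqref{Klow},
\[
\cK(\xi,\tilde\xi)\ge c\varrho^{-n-s}\quad\text{for a.e.\ }\tilde\xi\in B'_\varrho(x')\times I .
\]
By the choice of $C_2$ we have $|A|\le\mu_jr_j^{n-1}\le\frac12|B'_\varrho\times I|$. So $\varphi$ vanishes on at least half of $B'_\varrho(x')\times I$, and Lemma \ref{energy} gives
\[
c\varrho^{-1-s}\int_{\{|\theta|\le1-t\}}\varphi^2\,d\xi\le Cr_j^{-1-s}|A| .
\]
On the set that defines $m_{j+1}$ we have $\varphi\ge\vartheta_j^{1/4}$ and $|\theta|\le1$. The levels $1-t<|\theta|\le1$ contribute at most $Ct$ to $m_{j+1}$. Hence
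\[
m_{j+1}\le C\vartheta_j^{1/2}\mu_j+Ct .
\]
Since $\varrho\ge\rho\,\nu_j^{-1/2}$, we have $t\le C(\eps/\rho)^s\nu_j^{s/2}=o(1)\mu_j$. Thus $m_{j+1}\le\mu_j/2\le\mu_{j+1}$ for $\eta$ small, and the claim follows.

\emph{Step 3.} As $k\to\infty$ we have $j_*\to\infty$, and hence $\mu_{j_*}\to0$. Also $a\le r_{j_*}=O(a)$. Therefore, uniformly in $x_0'$,
\[
\big|\{d>\tfrac12\}\cap(B'_a(x_0')\times J)\big|=o(a^{n-1}).
\]
Suppose that $\cD(x_0')>\frac34a$. Since $\cD$ is $2$-Lipschitz and $\eps=o(a)$, Lemma \ref{levels}(i) gives $d>\frac12$ on all of $B'_{a/10}(x_0')\times I$. This is a contradiction.
\end{proof}

We now drop the assumption \eqref{hyp}. For two flat sequences $u,v$, define
\[
\Theta_k(r):=\sup_{B'_r}(g_v^+-g_u^-)+\sup_{B'_r}(g_u^+-g_v^-)\ge0,\qquad\Theta(r):=\limsup_{k\to\infty}\frac{\Theta_k(r)}{a} .
\]

\begin{corollary}\label{osc}
There are $\beta,C>0$, depending only on $\bar\alpha$ and on universal constants, such that
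\[
\Theta(r)\le C\Big(\frac r\varrho\Big)^\beta\,\sup_{t\ge1}\frac{\Theta(t\varrho)}{t^{1+\bar\alpha}}\qquad\text{for all }0<r\le\varrho .
\]
\end{corollary}

\begin{proof}
Let $H(t)=\max\{t^\beta,\beta t^{1+\bar\alpha}\}$. We claim that, for $\beta$ small and any $E,\varrho>0$,
\[
\Theta(32^i\varrho)\le E\,H(32^i)\ \text{ for all }i\ge0\quad\Longrightarrow\quad\Theta(\varrho/32)\le32^{-\beta}E .
\]
Since $H(1)=1$ and $t^{-\beta}H(t)$ is nondecreasing, the hypothesis then holds again with $\varrho/32$ and $32^{-\beta}E$. So the corollary follows by iteration, starting from any $E$ larger than $\beta^{-1}\sup_{t\ge1}t^{-1-\bar\alpha}\Theta(t\varrho)$.

To prove the claim, we rescale to $\varrho=8$. Suppose that $\Theta_k(1/4)\ge32^{-\beta}Ea$ along a subsequence. Let $b=\Theta_k(8)/2$, so that
\[
32^{-\beta}Ea\le2b\le(E+o(1))a .
\]
After a vertical translation of $v$, both suprema in $\Theta_k(8)$ equal $b$. Exchanging $u$ and $v$ if needed, we may assume that $\cM\ge0$ along a further subsequence.

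For $|x'|\ge8$ we have $\cD(x')-b\le\Theta_k(|x'|)-2b$. Hence
\[
\limsup_{k\to\infty}\frac{\cD(x')-b}{b}\le2\big(32^\beta H(4|x'|)-1\big).
\]
The right side tends to $0$ as $\beta\to0$. It is bounded by $C|x'|^{1+\bar\alpha}$, which is integrable against $\zeta$ in $\R^{n-1}$. By (F2), Fatou's lemma applies in $k$. Thus, given $\eta\in(0,1)$, for $\beta$ small we have $\int(\cD-b)_+\zeta\le\eta b$ for $k$ large.

Now replace $v$ by $v(\cdot+(1-\eta)be_n)$ and $a$ by $\eta b$. The new pair satisfies \eqref{hyp}, and has $\cM\ge|B'_1\times I|(1-\eta)/\eta$. We fix $\eta$ so that this is at least $C_*$. For the original pair, Proposition \ref{harnack} then gives $\cD\le(1-\eta/4)b$ in $B'_{1/4}$. Therefore
\[
\Theta_k(1/4)\le(2-\eta/4)b\le(1-\eta/8)(E+o(1))a ,
\]
which is a contradiction if $32^{-\beta}>1-\eta/8$.
\end{proof}

\section{The limit of the vertical rescalings}\label{S5}

Let $\alpha_0$ be the minimum of $s/2$ and the exponent $\beta$ of Corollary \ref{osc} for $\bar\alpha=s/2$.

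\begin{proposition}\label{limit}
Let $u$ be a flat sequence with exponent $\alpha\in(0,s)$. Assume that $\alpha<\alpha_0$, or that the kernels satisfy \eqref{H3}. Then, along a subsequence, $g_u^+/a$ and $g_u^-/a$ converge locally uniformly to the same affine function.
\end{proposition}

\begin{proof}
We use Corollary \ref{osc} with $\bar\alpha=s/2$ in the first case and $\bar\alpha=\alpha$ in the second. In this proof, constants may depend on $M$ and $\alpha$ unless we call them universal.

\emph{Step 1: compactness.} Let $x_k'$ and $q_k$ be bounded sequences in $\R^{n-1}$. For the pair $u(\cdot+(x_k',0))$, $u(\cdot+(x'_k+q_k,0))$, the corollary and (F2) give $\Theta(r)\le Cr^\beta$ for $r\le1$. Here $C$ depends on a bound for the two sequences.

Taking $q_k=0$ and letting $r\to0$, we see that $(g_u^+-g_u^-)/a\to0$ locally uniformly. For general $q_k$, we see that $\gamma_k:=g_u^+/a$ satisfies
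\[
\limsup_{k\to\infty}\ \sup_{|x'|\le\varrho,\ |q|\le1}\ \osc_{B'_r(x')}\delta_q\gamma_k\le C_\varrho\,r^\beta .
\]
Now write
\[
\gamma_k=\frac1{|B'_1|}\int_{B'_1}\gamma_k(\cdot+q)\,dq-\frac1{|B'_1|}\int_{B'_1}\delta_q\gamma_k\,dq .
\]
The first term is locally Lipschitz uniformly in $k$, because the $\gamma_k$ are locally uniformly bounded. So the $\gamma_k$ are asymptotically equicontinuous. A subsequence converges locally uniformly to a continuous $\gamma$, with $|\gamma|\le M(1+|x'|)^{1+\alpha}$.

Applying the corollary with fixed $x'$ and $q$, we get
\begin{equation}\label{oscg}
\osc_{B'_r(x')}\delta_q\gamma\le C\Big(\frac r\varrho\Big)^\beta\sup_{t\ge1}\ t^{-1-\bar\alpha}\osc_{B'_{t\varrho}(x')}\delta_q\gamma\qquad(r\le\varrho).
\end{equation}

\emph{Step 2: the case $\alpha<\alpha_0$.} For $\tau\in[0,1)$, consider the statement
\begin{equation}\tag{P$_\tau$}
|\delta_q\gamma(x')|\le C|q|^\tau\varrho^{1+\alpha-\tau}\qquad\text{whenever }\varrho\ge1\text{ and }|x'|,|q|\le\varrho .
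\end{equation}
It holds for $\tau=0$. If it holds for some $\tau$, then \eqref{oscg} with $r=|q|$ gives, in the same range,
\begin{equation}\label{second}
|\delta_q\delta_q\gamma(x')|\le C|q|^{\tau+\beta}\varrho^{1+\alpha-\tau-\beta}.
\end{equation}
We insert this in the identity
\[
\delta_q\gamma=2^{-m}\delta_{2^mq}\gamma-\sum_{i=0}^{m-1}2^{-i-1}\delta_{2^iq}\delta_{2^iq}\gamma,\qquad\varrho/2<2^m|q|\le\varrho ,
\]
and obtain (P$_{\tau'}$) for every $\tau'<\min\{1,\tau+\beta\}$. So (P$_\tau$) holds for all $\tau<1$. Since $\alpha<\beta$, we can choose $\tau<1$ with $\tau+\beta>1+\alpha$. Letting $\varrho\to\infty$ in \eqref{second}, we find that all second differences of $\gamma$ vanish. Thus $\gamma$ is affine.

\emph{Step 3: the case \eqref{H3}.} Along a subsequence, the kernels converge to some $K_\infty$ locally uniformly in $\R^n\setminus\{0\}$. Let $\bar L$ be the operator in $\R^{n-1}$ with kernel $K_\infty(z',0)$. Fix $q$, and set
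\[
w=\delta_q\gamma,\qquad\|w\|_*=\sup_{B'_8}|w|+\int|w|\zeta\,dx' .
\]
We claim that, in the sense of distributions and with $C$ universal,
\begin{equation}\label{Lbar}
|\bar Lw|\le C\|w\|_*\quad\text{in }B'_{1/4}.
\end{equation}
We may assume that $w\not\equiv0$. Multiplying $a$ by a constant, we may then assume that $\|w\|_*=1/4$. Let $v(x)=u(x'+q,x_n-a/2)$. Then $\cD/a\to w+\frac12$, and \eqref{hyp} holds.

Let $X=\R^{n-1}\times(-1,1)$. By Lemma \ref{levels}(ii) with $r=\sqrt{\eps a}$, we have $g,G\to0$ and $d\to w+\frac12>0$ pointwise in $B'_4\times(-1,1)$. Consequently $\cK\to K_\infty(\tilde x'-x',0)\chi_{\{|\tilde x'-x'|<3\}}$ a.e.\ there. Moreover,
\[
\int_X\big(d_+(\xi)-d_+(\tilde\xi)\big)\cK\,d\tilde\xi\le C\qquad\text{for all }\xi\in B'_1\times(-1,1).
\]
This is trivial where $d(\xi)\le0$. Elsewhere it follows from \eqref{lin}, since $d\le0$ for $|\tilde\theta|>1$. Testing with $0\le\phi\in C_c^\infty(B'_{1/4})$, we get
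\[
\iint_{X\times X}\big(d_+(\xi)-d_+(\tilde\xi)\big)\big(\phi(x')-\phi(\tilde x')\big)\cK\le C\int\phi .
\]
Let $\tau<1/4$. By the Cauchy--Schwarz inequality and Lemma \ref{energy} with $r=1$ and $l=0$, the region $|x'-\tilde x'|<\tau$ contributes at most $C_\phi\tau^{(1-s)/2}$ in absolute value. In the remaining region we let $k\to\infty$ by dominated convergence, and then we let $\tau\to0$. The part $|z'|\ge3$ of $\bar Lw$ is bounded by $C\|w\|_*$, so we obtain $\bar Lw\le C\|w\|_*$. Exchanging $u$ and its translate gives the opposite bound, and \eqref{Lbar} is proved.

Applying \eqref{Lbar} to $u(\varrho\,\cdot)$, with $q/\varrho$ in place of $q$, yields $|\bar Lw|\le C\varrho^{\alpha-s}$ in $B'_{\varrho/4}$ for $\varrho$ large. Hence $\bar Lw=0$ in $\R^{n-1}$, and $w$ is affine by the Liouville theorem. As $q$ is arbitrary, $\gamma$ is a polynomial of degree at most two. By its growth, it is affine.
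\end{proof}

\section{Completion of the proof of Theorem \ref{T1}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
If the theorem fails, there is a sequence of counterexamples $u$ with $a\to0$ and $\eps/a\to0$. We rotate so that $\omega_0=e_n$. Comparing the hypotheses for $j$ and $j+1$ at the points of $B_{2^j}$ in the direction $\omega_{j+1}-\omega_j$, we get
\begin{equation}\label{turn}
|\omega_{j+1}-\omega_j|\le8a2^{j\alpha}.
\end{equation}
Summing, we see that $u$ has width $Ca2^{j(1+\alpha)}$ in $B_{2^j}$ in the direction $e_n$, for $j\le j_a$.

Let $R=a^{-2/(\alpha+s)}$. Then $R^{-s}=o(a)$, $aR^\alpha\to0$ and $8R\le2^{j_a}$. We replace $u$ by $\sign(x_n)$ outside $B_{4R}$, and mollify at a sufficiently small scale. The resulting function $\tilde u$ is a $CR^{-s}$-solution in $B_R$, and $\tilde u-u\to0$ uniformly in $B_1$. It satisfies (F2) with
\[
\Psi=Ma\min\{1+|x'|,\,5R\}^{1+\alpha}
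\]
for a large constant $M$. Indeed, in $B_{4R}$ we have $a(1+|x|)^{1+\alpha}\le Ca(1+|x'|)^{1+\alpha}+o(1)|x_n|$, and the Lipschitz constant of $\Psi$ is $O(aR^\alpha)$.

So $\tilde u$ is a flat sequence with exponent $\alpha$. Let $\gamma$ be the affine function given by Proposition \ref{limit}. Since $\eps=o(a)$, the estimate \eqref{decay} shows that, for each $\tau>0$,
\[
u\to\pm1\quad\text{uniformly in }B_1\cap\{\pm(x_n-a\gamma(x'))\ge\tau a\}.
\]
The condition $|u(0)|\le1-\kappa$ forces $\gamma(0)=0$. Thus, for $k$ large, $u$ has width $a/4$ in $B_{1/2}$ in the direction of $(-a\nabla\gamma,1)$. Since $1/4<2^{-1-\alpha}$, this is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S7}

\subsection{Iteration down to the scale $\eps$}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
Constants may now depend on $\alpha$. We decrease $a_0$ so that $a_0\sum_{i\ge0}2^{-i\alpha}\le1/80$, and set
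\[
r_0=2^{-j_{a_0}-2},\qquad r_i=2^{-i}r_0,\qquad b_i=a_0r_02^{-i(1+\alpha)},\qquad\tau=b_0/2 .
\]
If $\delta_0$ is small, Proposition \ref{density}, applied to $\pm u$ in balls of radius $\tau$, shows that $u$ has width $\tau$ in $B_{7/8}$ in the direction $e_n$. For $|z'|\le0.6$, let $z=(z',\gamma_0(z'))$ be the lowest zero of $u$ with $|z_n|\le\tau$. The function $\gamma_0$ is lower semicontinuous.

We claim that $u(z+\cdot)$ has width $b_i$ in $B_{r_i}$, in some direction $\omega_i$, as long as $c_0b_{i-1}\ge\eps$. For $-j_{a_0}\le i\le0$ this holds with $\omega_i=e_n$. The step from $i\ge0$ to $i+1$ is Theorem \ref{T1} applied to $u(z+r_i\,\cdot)$, with $a=a_02^{-i\alpha}$ and $j_a=j_{a_0}+i$. As in \eqref{turn}, we have $|\omega_i-e_n|\le1/10$.

Let $\mathcal T=\{|u|<1-\kappa\}\cap\big(B'_{0.7}\times(-\frac12,\frac12)\big)$. The points of $\mathcal T$ over $B'_{r_i/2}(z')$ lie in $B_{r_i}(z)$. This is clear for $i=0$, and the width in $B_{r_i}(z)$ gives it for $i+1$. Put $r_*=\eps^{1/(1+\alpha)}$. It follows that for $r_*\le r\le r_0/2$ there is an affine function $\ell_{z',r}$ with
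\begin{equation}\label{camp}
|x_n-\ell_{z',r}(x')|\le Cr^{1+\alpha}\quad\text{for all }x\in\mathcal T\text{ with }|x'-z'|<r .
\end{equation}

Let $\gamma$ be the convolution of $\gamma_0$ with an even mollifier at scale $r_*$. By \eqref{camp}, for $|z'|\le0.57$,
\[
|\gamma-\ell_{z',2r}|\le Cr^{1+\alpha}\ \text{ in }B'_r(z')\quad(r_*\le r\le r_0/4),\qquad|D^2\gamma(z')|\le Cr_*^{\alpha-1}.
\]
So $\gamma$ is approximated by affine functions to order $1+\alpha$ at every point and scale. Campanato's criterion gives $\|\gamma\|_{C^{1,\alpha}(B'_{0.55})}\le C$.

Again by \eqref{camp}, the points of $\mathcal T$ over $B'_{0.55}$ satisfy $|x_n-\gamma(x')|\le Cr_*^{1+\alpha}=C\eps$. By continuity along vertical lines, $u\le-1+\kappa$ below this strip and $u\ge1-\kappa$ above it. By \eqref{decay}, both inequalities become strict after increasing $C$.
\end{proof}

We record a consequence of this proof. Let $z\in\mathcal C$ with $|u(z)|\le1-\kappa$, and let $\nu(z')$ be the upward unit normal to the graph of $\gamma$. Then, with a constant $M$ independent of $\eps$,
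\begin{equation}\label{micro}
u(z+\eps\,\cdot)\ \text{ has width }M\text{ in }B_R\text{ in the direction }\nu(z'),\qquad R=r_*/\eps=\eps^{-\frac\alpha{1+\alpha}} .
\end{equation}

\subsection{A quantitative sliding method}

\begin{lemma}\label{slide}
Let $M\ge1$. Let $u$ be a solution of $Lu=f(u)$ in $B_R$, with width $M$ in $B_R$ in the direction $e_n$. Then
\[
u(x+p)\ge u(x)-CR^{-s^2/18}\qquad\text{for }x\in B_{R/2},\ |p|\le1,\ p_n\ge0 ,
\]
where $C$ depends only on $M$ and on universal constants.
\end{lemma}

\begin{proof}
Constants may depend on $M$, and we may assume that $R$ is large. By approximation, changing $M$ and $R$ slightly, we may assume that $u$ is an $R^{-s}$-solution. Fix $p'$ with $|p'|\le1$, and for $0\le t\le2M$ set
\[
w_t=u(\cdot+(p',t))-u,\qquad\Sigma=\{|x_n|\le3M\}.
\]
Let $t_0\in(0,1)$ and $\varrho=C_3t_0^{-3/s}\le R/8$, with $C_3$ large. We prove two implications, for $r\le3R/4$.

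\emph{(a) If $t=2M$, or if $w_t\ge0$ in $\Sigma\cap B_r$, then $w_t\ge-C\varrho^{-s}$ in $B_{r-\varrho}$.}

In both cases, the set $S$ of Lemma \ref{compare} for $u$ and its translate does not meet $B_r$. So (a) follows from part (i) of that lemma.

\emph{(b) If $t\ge t_0$ and $w_t\ge-C\varrho^{-s}$ in $B_r$, with $C$ as in (a), then $w_t\ge ct_0^3$ in $\Sigma\cap B_{r-\varrho}$.}

Let $x\in\Sigma\cap B_{r-\varrho}$ and $Y=B'_{\varrho_1}(x')\times(-3M,3M)$, where $\varrho_1=C_4/t_0$. Considering the vertical and horizontal translations separately, we find
\[
\int_Yw_t\ge2(1-\kappa)\,t\,|B'_{\varrho_1}|-C\varrho_1^{n-2}\ge c\,t_0\,\varrho_1^{n-1}
\]
for $C_4$ large. We take $C_3$ so large that $Y\subset B_\varrho(x)$. The function $\tilde w=w_t+C\varrho^{-s}$ is nonnegative in $B_\varrho(x)$, and satisfies $L\tilde w\ge-\|f'\|_\infty\tilde w-C\varrho^{-s}$ there. By Lemma \ref{weakH},
\[
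w_t(x)\ge c\,t_0\,\varrho_1^{-1-s}-C\varrho^{-s}\ge c\,t_0^3-C\varrho^{-s},
\]
with constants independent of $C_3$. A large $C_3$ gives (b).

By \eqref{holder}, the conclusion of (b) implies that $w_{t'}\ge0$ in $\Sigma\cap B_{r-\varrho}$ whenever $|t'-t|\le ct_0^{6/s}$. We start from $t=2M$ and $r=3R/4$, and alternate (a) and (b). After at most $Ct_0^{-6/s}$ steps we reach $t=t_0$, and the radius has decreased by at most $Ct_0^{-9/s}$. This is less than $R/4$ if we choose $t_0=CR^{-s/9}$.

Hence $w_t\ge-Ct_0^3$ in $B_{R/2}$ for $t_0\le t\le2M$. By \eqref{holder}, $w_t\ge-Ct_0^{s/2}$ there for all $0\le t\le2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\alpha=\alpha_0/2$. Theorem \ref{T2}(i) applies, after rotations, to $u(R_k\,\cdot)$ for a sequence $R_k\to\infty$. In particular $u$ has a zero $z$, which we fix. By \eqref{micro}, $u(z+\cdot)$ has width $M$ in balls of radius $R_k^{\alpha/(1+\alpha)}$, in directions that converge along a subsequence to some $\omega$. So it has width $M+1$ in $\R^n$ in the direction $\omega$.

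Letting $R\to\infty$ in Lemma \ref{slide}, we get $u(x+p)\ge u(x)$ whenever $\omega\cdot p\ge0$. Thus $u=\phi(\omega\cdot x)$ with $\phi$ nondecreasing. The limits of $\phi$ are $\pm1$ by \eqref{decay}. Lemma \ref{weakH}, applied to $u(\cdot+t\omega)-u$, shows that $\phi$ is strictly increasing.
\end{proof}

\subsection{Regularity of the level sets}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Let $z\in\mathcal C$ with $|u(z)|\le1-\kappa$. Let $U=u(z+\eps\,\cdot)$, and let $\nu=\nu(z')$ and $R$ be as in \eqref{micro}. Note that $R$ is large if $\delta_0$ is small. We still write $L$ for the rescaled operator, so that $LU=f(U)$ in $B_R$.

If $\chi$ is a cutoff equal to $1$ in $B_{2r}(x)$, then \eqref{H3} gives
\begin{equation}\label{cut}
\big|\nabla L\big((1-\chi)U\big)\big|\le Cr^{-1-s}\quad\text{in }B_r(x).
\end{equation}
Using this with $r$ of order one, and applying \eqref{holder} repeatedly to incremental quotients of $\chi U$, we obtain
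\begin{equation}\label{C1}
\|U\|_{C^{1,s/2}(B_1(x))}\le C\quad\text{for }x\in B_{R/2}.
\end{equation}
Let $e$ be a unit vector with $e\cdot\nu\ge0$. By Lemma \ref{slide} and \eqref{C1}, for $0<t<1$ we have $\partial_eU\ge-Ct^{-1}R^{-s^2/18}-Ct^{s/2}$ in $B_{R/2}$. Choosing $t=R^{-s^2/36}$, we get
\begin{equation}\label{mono}
\partial_eU\ge-CR^{-\beta_1}\quad\text{in }B_{R/2},\qquad\beta_1=s^3/72 .
\end{equation}
In particular, $|\partial_eU|\le CR^{-\beta_1}$ there when $e\perp\nu$.

Now let $\chi$ be a standard cutoff between $B_{R/4}$ and $B_{R/2}$, and let $w=\partial_\nu(\chi U)$. By \eqref{mono} and \eqref{cut},
\[
w\ge-CR^{-\beta_1}\ \text{ in }\R^n,\qquad|Lw-f'(U)w|\le CR^{-1-s}\ \text{ in }B_2 .
\]
Since $U$ has width $M$, integration along lines parallel to $\nu$ gives $\int w_+\zeta\ge c$. Lemma \ref{weakH}, applied to $w+CR^{-\beta_1}$, yields $\partial_\nu U(0)\ge c$. Hence the unit normal $\mathbf n=\nabla u/|\nabla u|$ satisfies
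\[
|\nabla u(z)|\ge c/\eps,\qquad|\mathbf n(z)-\nu(z')|\le C\eps^{\beta_2},\qquad\beta_2=\frac{\alpha\beta_1}{1+\alpha}.
\]
In particular $\mathbf n_n\ge c$ on $\{|u|\le1-\kappa\}\cap\mathcal C$. So each vertical segment in $\mathcal C$ meets each level $|\theta|\le1-\kappa$ exactly once. This defines a $C^1$ function $\gamma_\theta$, with $\nabla\gamma_\theta=-\mathbf n'/\mathbf n_n$ bounded.

Finally, let $y,z\in\{|u|\le1-\kappa\}\cap\mathcal C$. If $|y-z|\le\eps^2$, then \eqref{C1} gives
\[
|\mathbf n(y)-\mathbf n(z)|\le C(|y-z|/\eps)^{s/2}\le C|y-z|^{s/4}.
\]
If $|y-z|>\eps^2$, then
\[
|\mathbf n(y)-\mathbf n(z)|\le C|y-z|^\alpha+C\eps^{\beta_2}\le C|y-z|^{\beta_2/2}.
\]
The theorem follows with $\alpha_1=\beta_2/2$.
\end{proof}

\end{document}
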